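\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\LK}{\mathcal L}
\DeclareMathOperator{\Vol}{Vol}

\title[Excursion volumes determine band-limited fields]{Excursion volumes determine band-limited spin random fields and other spherical fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

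\begin{document}

\begin{abstract}
The Minkowski functionals, or Lipschitz-Killing curvatures, of excursion sets are used in Cosmology as summaries of a sky map, in order to test Gaussianity and isotropy. We show that, for band-limited fields, these summaries lose nothing but the symmetries. Consider a spin-$s$ Gaussian field on $SO(3)$ with finitely many multipoles, the largest being at least $|s|+2$. Almost every realization is determined, up to a rotation, a reflection and a global phase, by the volume of its excursion sets as a function of the threshold. The analogous statement holds for scalar fields on spheres of every dimension, including random spherical harmonics of a single large degree. Consequently, the volume determines all the other curvatures, and the total variation distance between the laws of two volume curves equals that between the symmetrized laws of the fields. The proof views the derivative of the volume as a period of the complexified level sets, and recovers from it the positions of the complex critical points.
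\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Pistolato and Stecconi \cite{PS} computed the expected Lipschitz-Killing curvatures of the excursion sets of Gaussian spin fields. At unit variance, their formulas depend on the angular power spectrum through a single number. Here we ask how much information is carried by the curvatures themselves, before taking expectations.

For band-limited fields, we prove that they carry all the information that an isometry invariant can carry, and that the volume alone is enough. This follows from a deterministic rigidity theorem for polynomials on spheres of arbitrary dimension.

\subsection{Motivations}
\subsubsection{Cosmology}
The temperature of the Cosmic Microwave Background is modeled by a scalar random field on $S^2$. Its polarization is modeled by a field of spin $2$, which can be regarded as a function on $SO(3)$; see \cite{MP,LMRS}. An experiment has finite resolution, so the maps that are analyzed contain finitely many multipoles. A standard way to look for non-Gaussianity or anisotropy is to plot the Minkowski functionals of such a map against the threshold, and to compare the curves with those of a Gaussian isotropic model \cite{SG,CCMMV}. One would like to know which departures from the model can be detected in this way, and how much power is lost with respect to a test that uses the whole map.

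\subsubsection{Lipschitz-Killing curvatures}
Let $f$ be a smooth function on a compact Riemannian manifold $M$. The Lipschitz-Killing curvatures $\LK_j$ of the excursion sets $A_u(f)=\{f\ge u\}$ range from the Euler characteristic, $j=0$, to the volume, $j=\dim M$; see \cite{AT}. We call
\[
v_f(u):=\Vol(A_u(f)),\qquad u\in\R,
\]
the \emph{volume curve} of $f$. Among smooth functions it is a very weak invariant, since it is preserved by every volume-preserving diffeomorphism. It records how often each value is taken, and apparently says nothing about where. We will see that the positions can nevertheless be recovered when $f$ is band-limited and generic.

\subsection{Setting and main results}
We endow $SO(3)$ with the bi-invariant metric for which $p\mapsto pe_3$ is a Riemannian submersion onto the unit sphere $S^2$. Let $R_3(\psi)$ be the rotation of angle $\psi$ around $e_3$. Fix a spin weight $s\in\Z\setminus\{0\}$ and a finite set of multipoles $I\subset\{|s|,|s|+1,\dots\}$, with largest element $L$. Let $V$ be the real vector space of the functions
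\begin{equation}\label{eq:f}
f=\Re X,\qquad X=\sum_{l\in I}\sum_{m=-l}^l a_{l,m}D^l_{m,s},\qquad a_{l,m}\in\C,
\end{equation}
where the $D^l_{m,s}$ are the Wigner functions. Then $X(pR_3(\psi))=e^{-is\psi}X(p)$, so $f$ determines $X$. The Gaussian spin field of \cite{PS} is obtained with $a_{l,m}=c_l\gamma_{l,m}$, where $c_l>0$ and the $\gamma_{l,m}$ are independent standard complex Gaussian variables.

Let $\Gamma$ be the compact group of the isometries of $SO(3)$ of the form
\begin{equation}\label{eq:Gamma}
\phi(p)=\rho\,p\,\kappa,\qquad \rho,\kappa\in O(3),\quad \kappa e_3=e_3,\quad \det\rho=\det\kappa .
\end{equation}
It acts on $V$ by rotating or reflecting the sky, and by multiplying $X$ by a constant phase (Section \ref{sec:spin}). No Lipschitz-Killing curvature can distinguish $f$ from $f\circ\phi$. Our first result says that there is no other ambiguity.

\begin{theorem}\label{thm:spin}
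Assume that $L\ge|s|+2$. There is a nonzero polynomial $\cR$ on $V$ with the following property. If $f,h\in V$ and $\cR(f)\ne0$, then
\begin{equation}\label{eq:main}
v_h=v_f\quad\Longleftrightarrow\quad h=f\circ\phi\ \text{ for some }\phi\in\Gamma .
\end{equation}
In particular, almost every realization of the Gaussian spin field is determined within $V$, up to $\Gamma$, by its volume curve.
\end{theorem}

Nothing is assumed on the competitor $h\in V$, and $I$ may consist of a single multipole. The second result covers spin zero, in every dimension.

\begin{theorem}\label{thm:scalar}
Let $n\ge2$, and let $I$ be a finite set of nonnegative integers with largest element $L$. Assume that $L\ge n+1$ if $I$ contains an odd number, and that $L\ge n+3$ otherwise. Let $V$ be the span of the real spherical harmonics on $S^n$ with degrees in $I$, and let $\Gamma=O(n+1)$. Then there is a nonzero polynomial $\cR$ on $V$ such that \eqref{eq:main} holds for all $f,h\in V$ with $\cR(f)\neq0$.
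\end{theorem}

For a random element $f$ of $V$, write $\bar f=f\circ\phi$, where $\phi$ is Haar distributed on $\Gamma$ and independent of $f$. We denote by $d_{TV}$ the total variation distance between the laws of two random objects.

\begin{corollary}\label{cor:tv}
In the setting of either theorem, let $f,h$ be random elements of $V$, and assume that the law of $f$ has a density. Then
\begin{equation}\label{eq:tv}
d_{TV}(v_f,v_h)=d_{TV}(\bar f,\bar h).
\end{equation}
Suppose in addition that $f$ is centered Gaussian with $\Gamma$-invariant law, and that $v_h$ has the same law as $v_f$. If $h$ has $\Gamma$-invariant law, or if $h$ is centered Gaussian, then $h$ has the same law as $f$.
\end{corollary}

Thus every $\Gamma$-invariant non-Gaussian alternative in $V$ changes the law of the volume curve, and so does every centered anisotropic Gaussian one. By \eqref{eq:tv}, the best test based on this curve has the same sum of error probabilities as the best $\Gamma$-invariant test based on the whole field.

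Both theorems come from a statement with explicit hypotheses. For $x,y\in\C^{n+1}$ put $x\cdot y=\sum x_iy_i$, and consider the complexified sphere
\[
Q=\{x\in\C^{n+1}:x\cdot x=1\},\qquad n\ge2.
\]
Let $\cP_d$ be the space of restrictions to $Q$ of complex polynomials of degree at most $d$. Each $F\in\cP_d$ is uniquely a sum $F_0+\dots+F_d$, with $F_j$ harmonic and homogeneous of degree $j$.

\begin{definition}\label{def:adm}
We say that $F\in\cP_d$ is \emph{tame} if $x$ and $\nabla F_d(x)$ are linearly independent whenever $x\neq0$ and $x\cdot x=F_d(x)=0$. We say that $F$ is \emph{admissible} if it is real on $S^n$ and tame, all its critical points on $Q$ are nondegenerate, and it is of one of the following types.
\begin{enumerate}[(a)]
\item $d\ge n+1$, and distinct critical points have distinct values.
\item $d\ge n+3$, $F$ is even, and distinct critical points with the same value are antipodal.
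\item $n=2$, $d\ge4$, and $F\ge0$ on $S^2$. The critical points with nonzero value have distinct values, and there are more than $d^2$ of them.
\end{enumerate}
In types (a) and (b) we call every critical value \emph{simple}. In type (c) the simple critical values are the nonzero ones.
\end{definition}

\begin{theorem}\label{thm:rigid}
Let $F,G\in\cP_d$ be admissible of the same type, and let $v_F,v_G$ be their volume curves on $S^n$. Suppose that $v_F=v_G$ on $[u_0,\infty)$, for some $u_0<\max_{S^n}F$. Then $G=F\circ\rho$ for some $\rho\in O(n+1)$.
\end{theorem}

So, among admissible functions, the volumes of the excursion sets in an arbitrarily small neighborhood of the highest peak determine the whole function. Type (c) is designed for the intensity $|X|^2$ of a spin field, which is a function on $S^2$.

\begin{proposition}\label{pr:generic}
In the setting of Theorem \ref{thm:spin} or \ref{thm:scalar}, there is a nonzero polynomial $\cD$ on $V$ such that the following holds whenever $\cD(f)\ne0$.
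\begin{enumerate}[(1)]
\item In the scalar case, $f\in\cP_L$ is admissible, of type (a) if $I$ contains an odd number and of type (b) otherwise.
\item In the spin case, $|X|^2\in\cP_{2L}$ is admissible of type (c), and the polynomial $P$ associated with $X$ in Section \ref{sec:spin} is irreducible.
\end{enumerate}
\end{proposition}

\subsection{Structure of the paper}
Section \ref{sec:remarks} compares the results with earlier work and discusses their scope. Section \ref{sec:prel} contains the background on complex level sets, spin functions and Hodge theory. In Section \ref{sec:proofs} we prove Theorem \ref{thm:rigid} first, then Theorems \ref{thm:spin} and \ref{thm:scalar}, and finally Corollary \ref{cor:tv}. Appendix \ref{app:generic} proves Proposition \ref{pr:generic}, and Appendix \ref{app:interp} proves an interpolation lemma.

\section{Remarks}\label{sec:remarks}

\subsection{Main novelties}
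\subsubsection{Comparison with the expected curvatures}
The general formula of \cite{PS}, and its Euclidean counterpart in \cite{BD}, express the expected curvatures in terms of the eigenvalues of the covariance of the gradient. The functions of the eigenvalues that appear are multiples of the intrinsic volumes of an ellipsoid; compare \cite{GSZ}. These determine the ellipsoid, by Petrov and Tarasov \cite{PT} in dimension three and by Myroshnychenko, Tatarko and Yaskin \cite{MTY2} in all dimensions. Those results recover a few parameters of a Gaussian model from mean values. Ours recover the realization, and do not require Gaussianity.

Closer to Theorem \ref{thm:scalar} is the determination of an ellipsoid by its dual volumes \cite{MTY1}. It implies that a quadratic form on the sphere is determined, up to $O(n+1)$, by its volume curve. We are not aware of an earlier result of this kind for general degree.

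\subsubsection{Relations between the curvatures}
For random spherical harmonics on $S^2$, the curvatures at generic levels are asymptotically fully correlated as the degree grows; see \cite{CM}. Theorems \ref{thm:spin} and \ref{thm:scalar} give an exact dependence at fixed degree. All the Lipschitz-Killing curvatures and all the Betti numbers of the excursion sets, at every level, are almost surely functions of the volume curve.

\subsubsection{Comparison with the theory of Fermi curves}
Gieseker, Kn\"orrer and Trubowitz \cite{GKT} showed that the density of states of a generic periodic Schr\"odinger operator on $\Z^2$ determines its Fermi curves. They regard the density as a period, use monodromy and Deligne's theorem of the fixed part to recover a family of Hodge structures, and conclude by Torelli's theorem for curves. We borrow the first two steps.

The last step is different here, and works for level sets of any dimension. A flat morphism of Hodge structures has bounded norm. This forces it to send polynomials to polynomials of no larger degree (Lemma \ref{lem:transfer}), which gives both the irreducibility that we need and the coordinates of the critical points. Filtering forms by the growth of their periods is a classical idea of singularity theory; see \cite{AGV}, and \cite{Sab} for growth at infinity.

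\subsection{Further remarks}
\subsubsection{Infinitely many multipoles}
Let $f$ be a Gaussian spin field with an infinite set $I$ of multipoles, and let $\Pi_L$ denote the projection on the multipoles $l\le L$. Almost surely, the following holds for every square-integrable real spin-$s$ function $h$ with multipoles in $I$: if $v_{\Pi_Lh}=v_{\Pi_Lf}$ for infinitely many $L\in I$, then $h=f\circ\phi$ for some $\phi\in\Gamma$.

Indeed, Theorem \ref{thm:spin} gives $\Pi_Lh=(\Pi_Lf)\circ\phi_L$ for all large such $L$. The projections commute with $\Gamma$, so any limit point of $(\phi_L)$ works. The same argument applies to scalar fields.

\subsubsection{Non-spin fields on $SO(3)$}
The functions on $SO(3)$ with multipoles in $I$, with all spin weights allowed, are the even functions on $S^3$ with degrees in $2I$. Theorem \ref{thm:scalar} applies to them when $\max I\ge3$. This includes the Riemannian waves on $SO(3)$ considered in \cite{PS}.

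\subsubsection{An inverse spectral problem}
Let $q$ be a smooth real function on $S^2$, and let $\hat q(x)$ be its mean on the great circle with pole $x$. The eigenvalues of $-\Delta+q$ form clusters of size $2l+1$ around the numbers $l(l+1)$. By Weinstein's theorem \cite{Wei}, the empirical distribution of the shifts in the $l$-th cluster converges to the distribution of $\hat q$ under the uniform probability on $S^2$. The map $q\mapsto\hat q$ multiplies the harmonics of each even degree by a nonzero constant. Theorem \ref{thm:scalar} therefore has the following consequence.

\begin{corollary}
Let $L\ge6$ be even. Outside a proper algebraic subset, an even polynomial potential $q$ of degree at most $L$ on $S^2$ is determined among such potentials, up to $O(3)$, by the spectrum of $-\Delta+q$.
\end{corollary}

\subsubsection{Limits of the results}
Genericity cannot be dropped. For $L\ge3$, the functions $\Re(x_1+ix_2)^L$ and $(1-x_3^2)\Re(x_1+ix_2)^{L-2}$ on $S^2$ have the same distribution on each parallel, hence the same volume curve. They are not congruent, because only the first is a spherical harmonic.

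Our theorems concern exact data, and we prove no stability estimate that is uniform in $L$. We do not treat the band limits $L=|s|$ and $L=|s|+1$. We also leave open whether a single volume curve determines an analytic field with infinitely many multipoles.

\section{Preliminaries}\label{sec:prel}

\subsection{The geometry of the complex level sets}
Let $F\in\cP_d$ be tame, with $d\ge n+1$. In homogeneous coordinates $[w:x]$ on $\PP^{n+1}$, set
\[
\overline Q=\{x\cdot x=w^2\},\qquad \tilde F=\sum_jw^{d-j}F_j(x),\qquad Y_u=\overline Q\cap\{\tilde F=uw^d\},\quad u\in\C .
\]
By tameness, every $Y_u$ is smooth along $\{w=0\}$. Hence $Y_u$ is singular exactly when $u$ is one of the finitely many critical values of $F$ on $Q$.

Let $\omega$ be the holomorphic $n$-form on $Q$ that extends the volume form of $S^n$, and let $\eta_u=\omega/dF$ be the Gelfand-Leray form on $Y_u\cap Q$. Up to a constant factor,
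\[
\eta_u=\operatorname{Res}\frac{dx_1\wedge\dots\wedge dx_{n+1}}{(x\cdot x-1)(F-u)} .
\]
For regular $u$, the variety $Y_u$ is a smooth complete intersection of dimension $n-1$, with canonical bundle $\mathcal O(d-n)$. So $g\mapsto g\eta_u$ is an isomorphism from $\cP_{d-n}$ onto the space of holomorphic $(n-1)$-forms on $Y_u$. For such a form $\alpha$ we put $\|\alpha\|^2=|\int_{Y_u}\alpha\wedge\bar\alpha|$. We also fix a norm $|\cdot|$ on $\cP_{d-n}$.

\begin{lemma}\label{lem:norms}
For $g\in\cP_{d-n}$, with harmonic components $g_j$, the following hold.
\begin{enumerate}[(1)]
\item The function $u\mapsto\|g\eta_u\|^2$ is locally integrable on $\C$.
\item For each $c\in\C$ there is $C>0$, independent of $g$, such that $|g|\le C\|g\eta_u\|$ for all regular $u$ near $c$.
\item For large $|u|$, and uniformly in $g$,
\[
\|g\eta_u\|\asymp|u|^{-(d+1-n)/d}\sum_j|u|^{j/d}|g_j| .
\]
\end{enumerate}
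\end{lemma}

\begin{proof}
(1) The total space $\mathcal Y=\{(y,u):y\in Y_u\}$ is smooth and proper over $\C$. The form $du\wedge g\eta_u$ is holomorphic on it: it equals $g\omega$ on $Q$, and near $\{w=0\}$ the fibers are smooth. The claim follows from Fubini's theorem.

(2) Otherwise there are $u_k\to c$ and $g^{(k)}\to g$ with $|g|=1$ and $\|g^{(k)}\eta_{u_k}\|\to0$. By Fatou's lemma, $g$ vanishes on the smooth part of $Y_c\cap Q$. Every component of $Y_c$ meets $\{w=0\}$, where $Y_c$ is smooth. So $Y_c$ is a reduced complete intersection, and its ideal is generated by its two equations. Since $\deg g<d$, we get $g=0$ on $Q$, a contradiction.

(3) Put $u=t^{-d}$ and $y=tx$. Then $Y_u$ becomes
\[
Y'_t=\Big\{y\cdot y=t^2w^2,\ \ \sum_j(tw)^{d-j}F_j(y)=w^d\Big\}.
\]
This family is smooth also at $t=0$. Along $w=0$ this follows from tameness, and elsewhere from Euler's identity for $F_d$. Let $\eta'_t$ be the corresponding residue form, with the same normalization. The change of variables gives
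\[
g\eta_u=t^{d+1-n}\Big(\sum_jt^{-j}g_j(y)\Big)\eta'_t .
\]
A nonzero harmonic polynomial is not divisible by $y\cdot y-t^2$, for any $t$. Hence $g\mapsto\|(\sum_jg_j(y))\eta'_t\|$ is a norm on $\cP_{d-n}$ for all small $t$, including $t=0$. It depends continuously on $t$, and the claim follows.
\end{proof}

We will need to know that there are enough critical points. The next lemma is proved in Appendix \ref{app:interp}.

\begin{lemma}\label{lem:interp}
Let $F\in\cP_d$ be admissible, and let $Z\subset Q$ be the set of its critical points with simple value.
\begin{enumerate}[(1)]
\item No nonzero element of $\cP_2$ vanishes on $Z$. In type (b), the same holds for $\cP_4$.
\item If $K\in\cP_d$ and $dK$ both vanish on $Z$, then $K=0$.
\end{enumerate}
\end{lemma}

\subsection{Facts on spin functions}\label{sec:spin}
Let $\phi$ be as in \eqref{eq:Gamma}. Being an isometry, it preserves the multipoles. Moreover, $\kappa^{-1}R_3(\psi)\kappa=R_3(\pm\psi)$, with the sign of $\det\kappa$. So $X\circ\phi$, or its complex conjugate if $\det\kappa=-1$, is again of the form \eqref{eq:f}. Hence $\Gamma$ acts on $V$, and $\phi$ replaces the intensity $F=|X|^2$ by $F\circ\rho$. Taking for $\rho$ the identity and $\kappa=R_3(\psi)$ multiplies $X$ by $e^{-is\psi}$. The law of the Gaussian spin field is $\Gamma$-invariant, because on each multipole it is a multiple of the standard Gaussian of the $L^2$ product.

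On each fiber of $SO(3)\to S^2$, the function $f$ is a sinusoid of amplitude $r=\sqrt F$. Substituting $y=r\sin\psi$ gives, for $t>0$,
\[
\int_0^{2\pi}(r\cos\psi)_+\,(r^2\cos^2\psi-t)_+^{1/2}\,d\psi=\int_{-r}^r(r^2-t-y^2)_+^{1/2}\,dy=\frac\pi2(r^2-t)_+ .
\]
Therefore
\begin{equation}\label{eq:abel}
\int_{SO(3)}f_+\,(f^2-t)_+^{1/2}=\frac\pi2\int_{S^2}(F-t)_+ ,
\end{equation}
and $v_f$ determines $v_F$ on $(0,\infty)$.

Lift $X$ to $SU(2)=S^3\subset\C^2$. With a suitable choice of the coordinate $z\in\C^2$, the functions $D^l_{m,s}$, $|m|\le l$, span the space $\cH_{l+s,l-s}$ of harmonic polynomials of bidegree $(l+s,l-s)$ in $(z,\bar z)$. Put
\[
a=L+s,\qquad b=L-s,\qquad d=a+b=2L.
\]
Replace $\bar z$ by an independent variable $\zeta$, and set $w=z_1\zeta_1+z_2\zeta_2$. Then $X$ corresponds to a polynomial $P(z,\zeta)$ of bidegree $(a,b)$, which ranges over
\[
\mathcal A=\bigoplus_{l\in I}w^{L-l}\,\cH_{l+s,l-s}.
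\]
The conjugate $\overline X$ corresponds to $P^*(z,\zeta)=\overline{P(\bar\zeta,\bar z)}$, of bidegree $(b,a)$.

The complexified Hopf map identifies $\PP^1\times\PP^1$ with $\overline Q$, and the curve $D=\{w=0\}$ with the conic at infinity. It identifies $\cP_k$ with the forms of bidegree $(k,k)$ divided by $w^k$. In particular,
\begin{equation}\label{eq:intensity}
F=|X|^2=\frac{PP^*}{w^d}\in\cP_d ,
\end{equation}
and $F$ is tame exactly when $PP^*$ has $2d$ distinct zeros on $D$.

\subsection{Facts in Hodge theory}\label{sec:hodge}
Let $F$ be admissible. For regular $u$, let $H_u$ be the primitive part of $H^{n-1}(Y_u,\Q)$, and put $\cP'=\cP_{d-n}$. In type (b) we modify both definitions. The antipodal map $\iota$ acts on $Y_u$, with $\iota^*\eta_u=(-1)^{n+1}\eta_u$. We then let $H_u$ be the $(-1)^{n+1}$-eigenspace of $\iota^*$ in the primitive cohomology, and $\cP'$ the even part of $\cP_{d-n}$.

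In all cases the spaces $H_u$ form a polarized variation of Hodge structure $H$ with a flat lattice. Its $(n-1,0)$-part is $\{g\eta_u:g\in\cP'\}$, and there the Hodge norm is a constant multiple of $\|\cdot\|$. We identify cycles with cohomology classes by Poincar\'e duality, so that the nondegenerate intersection form satisfies $\langle\gamma,\alpha\rangle=\int_\gamma\alpha$.

We use the following theorem; see \cite[4.1.2 and 4.2.6]{Del} and \cite[7.22 and 7.25]{Sch}.

\begin{theorem}[Deligne, Schmid]\label{thm:DS}Let $H$ be a polarized variation of rational Hodge structure, with a flat lattice, on the complement of a finite subset of $\C$.
\begin{enumerate}[(1)]
\item The monodromy representation on $H\otimes\C$ is completely reducible.
\item The Hodge components of a global flat section of $H\otimes\C$ are flat.
\end{enumerate}
\end{theorem}

We also use Picard-Lefschetz theory; see \cite[Chapter 3]{Voi} and \cite{AGV}. Let $c$ be a critical value, and let $u$ be close to $c$. Each critical point $x^i$ with value $c$ gives a vanishing sphere $\delta^i\subset Y_u\cap Q$, whose class is primitive. The monodromy around $c$ is $\gamma\mapsto\gamma\pm\sum_i\langle\gamma,\delta^i\rangle\delta^i$, with a sign depending only on $n$. By the holomorphic Morse lemma,
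\[
\int_{\delta^i}g\eta_u=C_i(u-c)^{n/2-1}\big(g(x^i)+o(1)\big)\quad\text{as }u\to c,\qquad C_i\ne0 .
\]

Now let $c$ be simple, and let $x_c$ be a critical point with value $c$. Denote by $\delta_c\in H_u$ the class of its vanishing sphere. In type (b), where the two spheres are exchanged by $\iota$, we let $\delta_c$ be the projection of that class on $H_u$. In all cases, the monodromy $\mu_c$ around $c$ acts on $H_u$ by
\begin{equation}\label{eq:PL}
\mu_c\gamma=\gamma+\varepsilon\langle\gamma,\delta_c\rangle\delta_c ,
\end{equation}
for a constant $\varepsilon\ne0$. Moreover,
\begin{equation}\label{eq:ratio}
\langle\delta_c,\eta_u\rangle\not\equiv0,\qquad
\lim_{u\to c}\frac{\langle\delta_c,g\eta_u\rangle}{\langle\delta_c,\eta_u\rangle}=g(x_c)\quad\text{for }g\in\cP'.
\end{equation}
In particular $\delta_c\neq0$, so $\mu_c-1$ has rank one.

\section{Proof of the main results}\label{sec:proofs}

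\subsection{Proof of Theorem \ref{thm:rigid}}
Superscripts $F$ and $G$ indicate the function to which an object belongs. Let $\Omega$ be the complement in $\C$ of the critical values of $F$ and of $G$. Both $H^F$ and $H^G$ are defined on $\Omega$.

The hypothesis implies that $F$ and $G$ have the same maximum $c_0$ on $S^n$, and this is a simple critical value of both. Fix a real base point $u_*$ slightly below $c_0$, and let $\Pi=\pi_1(\Omega,u_*)$. For real $u$ near $u_*$, the level set $\{F=u\}\subset S^n$ is the vanishing sphere of the maximum point. In type (b) it consists of two antipodal copies of this sphere. By the coarea formula, with the appropriate orientation, $-v_F'(u)$ equals $\langle\delta^F_{c_0},\eta^F_u\rangle$, or twice this number in type (b). The same holds for $G$, so
\begin{equation}\label{eq:periods}
\langle\delta^F_{c_0},\eta^F_u\rangle=\langle\delta^G_{c_0},\eta^G_u\rangle
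\end{equation}
as germs of holomorphic functions at $u_*$. We divide the rest of the proof into four parts.

\subsubsection*{First part, morphisms preserve the degree}
The next lemma does not use \eqref{eq:periods}, and it applies also when $G=F$.

\begin{lemma}\label{lem:transfer}
Let $\Psi:H^F\to H^G$ be a flat rational map of Hodge type $(0,0)$. There is a linear map $T:\cP'\to\cP'$, independent of $u$, such that
\[
\Psi(g\eta^F_u)=(Tg)\,\eta^G_u,\qquad \deg Tg\le\deg g,\qquad\text{for all }g\in\cP',\ u\in\Omega .
\]
\end{lemma}

\begin{proof}
Let $\Psi^\dagger$ be the adjoint of $\Psi$ with respect to the polarizations. As $\Psi$ has type $(0,0)$, this is also its adjoint for the Hodge norms. The endomorphism $\Psi^\dagger\Psi$ is flat, so its eigenvalues do not depend on $u$. Hence there is $C$ such that
\begin{equation}\label{eq:bounded}
\|\Psi(g\eta^F_u)\|\le C\|g\eta^F_u\|\qquad\text{for all }u\in\Omega,\ g\in\cP' .
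\end{equation}
Fix $g\in\cP'$, of degree $k$. Since $\Psi$ is flat and preserves holomorphic forms, we can write $\Psi(g\eta^F_u)=\tau(u)\,\eta^G_u$, where $\tau:\Omega\to\cP'$ is holomorphic and single-valued.

By \eqref{eq:bounded} and parts (1) and (2) of Lemma \ref{lem:norms}, $\tau$ is square-integrable near each point of $\C\setminus\Omega$. These singularities are therefore removable, and $\tau$ is entire.

By \eqref{eq:bounded} and part (3) of Lemma \ref{lem:norms}, the harmonic components of $\tau$ satisfy
\[
|\tau_j(u)|=O\big(|u|^{(k-j)/d}\big)\qquad\text{as }u\to\infty .
\]
Since $k<d$, Liouville's theorem shows that each $\tau_j$ is constant, and that $\tau_j=0$ for $j>k$. We set $Tg=\tau$.
\end{proof}

\subsubsection*{Second part, an irreducible factor}
Let $U^F\subset H^F_{u_*}$ be the rational span of the $\Pi$-orbit of $\delta^F_{c_0}$, and define $U^G$ in the same way. These are local subsystems. We state the next lemma for $F$, omitting the superscript.

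\begin{lemma}\label{lem:irr}
The representation $U\otimes\C$ is irreducible, $H=U\oplus U^\perp$, and the projection $e$ onto $U$ has type $(0,0)$. Moreover, if $c$ is a simple critical value, then $\delta_c$, transported along any path in $\Omega$, belongs to $U$, and $(\mu_c-1)U=\Q\delta_c$.
\end{lemma}

\begin{proof}
Decompose $H\otimes\C$ into irreducible representations, by Theorem \ref{thm:DS}(1). As $\mu_{c_0}-1$ has rank one, it is nonzero on exactly one summand. This summand contains $\delta_{c_0}$, so it equals $U\otimes\C$.

By \eqref{eq:PL}, $\mu_{c_0}$ acts trivially on the invariant subspace $U^\perp$. Hence $U\cap U^\perp=0$, and no summand of $U^\perp\otimes\C$ is isomorphic to $U\otimes\C$. It follows that $e$ is a central idempotent of the algebra $\mathrm{End}_\Pi(H\otimes\C)$.

Let the circle act on $H^{p,q}_{u_*}$ by $\exp(i(p-q)\theta)$. By Theorem \ref{thm:DS}(2), applied to $\mathrm{End}(H)$, conjugation by this action preserves the algebra $\mathrm{End}_\Pi(H\otimes\C)$. This algebra has finitely many central idempotents, and the circle is connected, so $e$ is fixed. Thus $e$ has type $(0,0)$ at $u_*$, and then everywhere by Theorem \ref{thm:DS}(2).

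Apply Lemma \ref{lem:transfer} to $\Psi=e$ and $g=1$. We get $e\eta_u=\lambda\eta_u$ for a constant $\lambda$. Pairing with $\delta_{c_0}\in U$ gives $\lambda=1$. So $\eta_u\in U\otimes\C$ for all $u\in\Omega$.

If $c$ is simple, then $\delta_c$ is not orthogonal to $U$, by \eqref{eq:ratio}. By \eqref{eq:PL}, we conclude that $\Q\delta_c=(\mu_c-1)U\subset U$.
\end{proof}

\subsubsection*{Third part, matching the critical points}

\begin{lemma}\label{lem:match}
The functions $F$ and $G$ have the same simple critical values. Let $x_c$ and $y_c$ be critical points of $F$ and of $G$, respectively, with simple value $c$. There is a linear map $T:\cP'\to\cP'$, with $T1=1$ and $\deg Tg\le\deg g$, such that
\begin{equation}\label{eq:match}
g(x_c)=(Tg)(y_c)\qquad\text{for all }g\in\cP'\text{ and all simple }c .
\end{equation}
\end{lemma}

\begin{proof}
Send $\gamma\in U^F$ to the germ at $u_*$ of $u\mapsto\langle\gamma,\eta^F_u\rangle$. This map turns monodromy into analytic continuation. It is nonzero, hence injective, because $U^F$ is irreducible. Its image is the rational span of the analytic continuations, along loops in $\Omega$, of the germ \eqref{eq:periods}. The corresponding map for $G$ is also injective and has the same image. We obtain a $\Pi$-equivariant isomorphism $\vartheta:U^F\to U^G$ such that
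\begin{equation}\label{eq:theta}
\langle\vartheta\gamma,\eta^G_u\rangle=\langle\gamma,\eta^F_u\rangle,\qquad\gamma\in U^F .
\end{equation}

Define a flat rational map $\Psi:H^F\to U^G\subset H^G$ by
\[
\langle\vartheta\gamma,\Psi\alpha\rangle=\langle\gamma,\alpha\rangle\qquad\text{for all }\gamma\in U^F .
\]
It vanishes on $(U^F)^\perp$. By Lemma \ref{lem:irr}, $U^F$ and $U^G$ are subvariations of Hodge structure, and they are irreducible over $\C$. So $\mathrm{Hom}_\Pi(U^F,U^G)$ has dimension one. By Theorem \ref{thm:DS}(2) it is a rational Hodge structure of weight zero, hence it has type $(0,0)$. Thus $\Psi$ has type $(0,0)$, and Lemma \ref{lem:transfer} provides $T$ with
\begin{equation}\label{eq:T}
\langle\vartheta\gamma,(Tg)\eta^G_u\rangle=\langle\gamma,g\eta^F_u\rangle,\qquad\gamma\in U^F,\ g\in\cP' .
\end{equation}
The polynomial $T1$ is constant, and comparison with \eqref{eq:theta} gives $T1=1$.

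Let $c$ be a simple critical value of $F$, and fix a path in $\Omega$ from $u_*$ to a point near $c$. By Lemma \ref{lem:irr}, the monodromy around $c$ is nontrivial on $U^F$. It is then nontrivial on $U^G$, so $c$ is a critical value of $G$. It is simple, since $F$ and $G$ have the same type. Exchanging $F$ and $G$ proves the first claim.

Finally, $\vartheta$ maps $(\mu_c-1)U^F=\Q\delta^F_c$ onto $(\mu_c-1)U^G=\Q\delta^G_c$. Take $\gamma=\delta^F_c$, divide \eqref{eq:T} by \eqref{eq:theta}, and let $u\to c$. By \eqref{eq:ratio}, we get \eqref{eq:match}.
\end{proof}

\subsubsection*{Fourth part, construction of the isometry}
We first find $\Lambda\in O(n+1,\C)$ such that $x_c=\Lambda y_c$ for all simple $c$, up to a sign in type (b).

In types (a) and (c), the space $\cP'$ contains the coordinate functions. By \eqref{eq:match}, there are a matrix $\Lambda$ and a vector $\beta$ such that $x_c=\Lambda y_c+\beta$ for all simple $c$. The points $x_c$ lie in no affine hyperplane, by Lemma \ref{lem:interp}(1), so $\Lambda$ is invertible. The polynomial $(\Lambda y+\beta)\cdot(\Lambda y+\beta)-1$ vanishes at all the points $y_c$. By the same lemma, it vanishes on $Q$. Its odd part gives $\Lambda^{\mathsf T}\beta=0$, so $\beta=0$. Then $\Lambda$ is orthogonal.

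In type (b), $T$ acts on the even part of $\cP_2$. This is the space of quadratic forms on $\C^{n+1}$, where the constant $1$ corresponds to $x\cdot x$. The transpose $T^*$ acts on symmetric matrices, and \eqref{eq:match} reads
\[
x_cx_c^{\mathsf T}=T^*(y_cy_c^{\mathsf T}).
\]
By Lemma \ref{lem:interp}(1), the matrices on the left span the space of symmetric matrices, so $T^*$ is invertible. The $2\times2$ minors of $T^*(yy^{\mathsf T})$ are quartic forms in $y$ that vanish at all the points $\pm y_c$. By the same lemma, they vanish identically. So $T^*$ induces an automorphism of the Veronese variety of rank one matrices, which is a copy of $\PP^n$. It follows that $T^*(yy^{\mathsf T})=(\Lambda y)(\Lambda y)^{\mathsf T}$ for an invertible matrix $\Lambda$. The identity $T1=1$ says that $\Lambda$ is orthogonal, and we have $x_c=\pm\Lambda y_c$.

In all cases, each critical point of $G$ with simple value is a critical point of $F\circ\Lambda$, with the same value. Lemma \ref{lem:interp}(2), applied to $K=F\circ\Lambda-G$, gives $G=F\circ\Lambda$.

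It remains to replace $\Lambda$ by a real matrix. By the polar decomposition, $\Lambda=\rho\exp(i\xi)$, with $\rho\in O(n+1)$ and $\xi$ real and antisymmetric. Let $\Xi$ be the derivative along the vector field $x\mapsto\xi x$, acting on $\cP_d$. It is a real operator, antisymmetric for the product of $L^2(S^n)$, and $G=\exp(i\Xi)(F\circ\rho)$. Since $G$ and $F\circ\rho$ are real, conjugation gives $\exp(2i\Xi)(F\circ\rho)=F\circ\rho$. The operator $i\Xi$ is Hermitian, so $\Xi(F\circ\rho)=0$. Hence $G=F\circ\rho$. \qed

\subsection{Proof of Theorems \ref{thm:spin} and \ref{thm:scalar}}
Only the implication from left to right in \eqref{eq:main} needs a proof. Let $\cD$ be as in Proposition \ref{pr:generic}.

\subsubsection*{First part, generic pairs}
Assume that $v_f=v_h$, and that $\cD(f)$ and $\cD(h)$ are both nonzero. In the scalar case, Theorem \ref{thm:rigid} gives $h\in f\circ\Gamma$.

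In the spin case, write $f=\Re X$ and $h=\Re X'$. By \eqref{eq:abel} and Theorem \ref{thm:rigid}, $|X'|^2=|X|^2\circ\rho$ for some $\rho\in O(3)$. After acting on $h$ by an element of $\Gamma$, we may assume that $|X'|^2=|X|^2$. By \eqref{eq:intensity}, the associated polynomials satisfy $P'P'^*=PP^*$. The factors $P$ and $P^*$ are irreducible, and their bidegrees $(a,b)$ and $(b,a)$ are different. Since $P'$ has bidegree $(a,b)$, unique factorization gives $P'=\lambda P$, with $|\lambda|=1$. So $h\in f\circ\Gamma$ in this case too.

\subsubsection*{Second part, arbitrary competitors}
The polynomial $\cD_0(f)=\int_\Gamma\cD(f\circ\phi)^2\,d\phi$ is nonzero and $\Gamma$-invariant. If $\cD_0(f)\neq0$, the orbit of $f$ meets $\{\cD\ne0\}$. Hence the first part applies to all pairs in $\{\cD_0\ne0\}$.

Consider the moments $m_k(f)=\int f^k$, which are polynomials on $V$. Since the functions in $V$ are bounded, $v_f=v_h$ if and only if $m_k(f)=m_k(h)$ for all $k$. By Hilbert's basis theorem on $V\times V$, there is $N$ such that this is equivalent to $m(f)=m(h)$, where $m=(m_1,\dots,m_N)$.

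On the open set where $\cD_0\ne0$ and $m$ has maximal rank, the fibers of $m$ are submanifolds. Each is contained in an orbit, so $\cD_0$ is constant on it. Thus, on this set, $d\cD_0$ lies in the span of $dm_1,\dots,dm_N$. By the Jacobian criterion, $\cD_0$ is algebraic over the field $\R(m_1,\dots,m_N)$. Choose a nontrivial relation of minimal degree,
\[
\cR+\cR_1\cD_0+\dots+\cR_r\cD_0^r=0,\qquad \cR,\cR_1,\dots,\cR_r\in\R[m_1,\dots,m_N].
\]
By minimality, $\cR$ is a nonzero polynomial on $V$.

If $\cR(f)\ne0$ and $v_h=v_f$, then $\cR(h)=\cR(f)\ne0$. The relation forces $\cD_0(f)\ne0$ and $\cD_0(h)\ne0$, and we conclude by the first part. \qed

\subsection{Proof of Corollary \ref{cor:tv}}
We have $v_{\bar f}=v_f$ and $v_{\bar h}=v_h$, which gives the inequality $\le$ in \eqref{eq:tv}.

For the converse, let $\nu$ and $\nu'$ be the laws of $\bar f$ and $\bar h$. They are $\Gamma$-invariant, so their densities with respect to $\nu+\nu'$ can be chosen invariant. Hence $d_{TV}(\bar f,\bar h)=\nu(E)-\nu'(E)$ for an invariant Borel set $E$. The set $\{\cR\ne0\}$ is invariant and has full $\nu$-measure, so we may assume that it contains $E$. By inner regularity and the compactness of $\Gamma$, the set $E$ can be approximated from inside by invariant compact sets $E'$. By \eqref{eq:main}, $E'=m^{-1}(m(E'))$. The set $m(E')$ is compact, and $m(f)$ is a measurable function of $v_f$. Therefore $\nu(E')-\nu'(E')\le d_{TV}(v_f,v_h)$, which proves \eqref{eq:tv}.

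Under the additional hypotheses, $\bar h$ has the same law as $f$. This settles the case in which the law of $h$ is invariant. If $h$ is centered Gaussian, fix a linear functional $\ell$ on $V$, and let $\sigma^2(\phi)$ be the variance of $\ell(h\circ\phi)$. The variable $\ell(\bar h)$ is Gaussian, so its second and fourth moments give $\int_\Gamma\sigma^4=(\int_\Gamma\sigma^2)^2$. The continuous function $\sigma^2$ is then constant, and equal to the variance of $\ell(f)$. Hence $h$ and $f$ have the same covariance. \qed

\appendix

\section{Proof of Proposition \ref{pr:generic}}\label{app:generic}
The conditions of reality and positivity in Definition \ref{def:adm} hold automatically on $V$. The other conditions make sense on the complexification $V_\C$, where they define a constructible set. It is enough to show that this set is dense. Its complement then lies in the zero set of a nonzero complex polynomial, and we take for $\cD$ the squared modulus of that polynomial on $V$.

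\subsection{Scalar fields}
The cone $\mathcal C=\{\nu\in\C^{n+1}:\nu\cdot\nu=0\}$ is irreducible and lies in no hyperplane. For $\nu\in\mathcal C$ and $l\in I$, the function $(\nu\cdot x)^l$ belongs to $V_\C$.

On the smooth quadric at infinity, the harmonic polynomials of degree $L$ give all the sections of $\mathcal O(L)$. By Bertini's theorem, a generic $F\in V_\C$ is tame.

For each $x\in Q$, the map $F\mapsto d_xF$ is onto $T_x^*Q$. Indeed, if $\tau\in T_xQ$ is annihilated by all these differentials, then $(\nu\cdot x)^{L-1}(\nu\cdot\tau)=0$ on $\mathcal C$, so $\tau=0$. By Sard's theorem, a generic $F$ has only nondegenerate critical points.

Near a generic $F$, the critical points $x^i$ depend holomorphically on $F$. The derivative of the critical value $F(x^i)$ in a direction $E\in V_\C$ is $E(x^i)$. If two critical values coincide on an open set, then $E(x^i)=E(x^j)$ for all $E\in V_\C$. In particular, $(\nu\cdot x^i)^L=(\nu\cdot x^j)^L$ on $\mathcal C$. So $x^j$ is proportional to $x^i$, and hence $x^j=\pm x^i$. If $I$ contains an odd number, the minus sign is impossible. This proves (1).

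\subsection{Spin fields}
The map $f\mapsto(P,P^*)$ identifies $V_\C$ with the space of pairs $(P,P^\circ)\in\mathcal A\times\mathcal A^*$, where $\mathcal A^*=\{P^*:P\in\mathcal A\}$. We study $F=PP^\circ/w^d$ for a generic pair. By assumption, $a,b\ge2$ and $a\ne b$.

For $\nu\in\C^2$, the space $\cH_{a,b}\subset\mathcal A$ contains
\[
(\nu_1z_1+\nu_2z_2)^a(\nu_2\zeta_1-\nu_1\zeta_2)^b .
\]
On $D$ these polynomials restrict to the $d$-th powers of linear forms, which span all binary forms of degree $d$. The same holds for $\mathcal A^*$. So, generically, $PP^\circ$ has $2d$ distinct zeros on $D$, and $F$ is tame.

At a point $(z,\zeta)\in Q$, the expression above is a binary form $\ell_1^a\ell_2^b$ in $\nu$. Here $\ell_1$ and $\ell_2$ are independent linear forms, because $w\ne0$. As $a\ne b$, this binary form, up to a scalar, determines the point. Its first variations are spanned by the three independent forms $\ell_1^a\ell_2^b$ and $\ell_1^{a\pm1}\ell_2^{b\mp1}$. Therefore $\mathcal A$ has no base points on $Q$, and it separates points and tangent vectors there. The same is true of $\mathcal A^*$.

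By Bertini's theorem, the curves $\{P=0\}$ and $\{P^\circ=0\}$ in $\overline Q$ are generically smooth and transverse. They are ample, hence connected, hence irreducible. They meet at $a^2+b^2$ points, all in $Q$. These are the critical points of $F$ with value zero, and they are nondegenerate.

Where $F\neq0$, a variation $E$ of $P$ changes $d_x\log F$ by $d_x(E/P)$, which can be any covector. By Sard's theorem, the critical points $x^i$ with nonzero value are generically nondegenerate. The derivative of $\log F(x^i)$ in the direction $E$ is $(E/P)(x^i)$. Since $\mathcal A$ separates points, these critical values are generically distinct.

It remains to count the critical points; let $N_0$ be their total number. A smooth fiber $Y_u$ has genus $(d-1)^2$. The total space $\mathcal Y$ is the disjoint union of $Q$ and of $2d$ copies of $\C$, so its Euler characteristic is $2+2d$. It is proper over $\C$, and each node of a fiber contributes $1$. Hence
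\[
2+2d=2-2(d-1)^2+N_0 .
\]
The number of critical points with nonzero value is therefore
\[
N_0-a^2-b^2=d^2+2(a-1)(b-1)>d^2 .
\]
This proves (2). \qed

\section{Proof of Lemma \ref{lem:interp}}\label{app:interp}
For $\xi\in\mathfrak{so}(n+1,\C)$, let $\xi F\in\cP_d$ be the derivative of $F$ along the vector field $x\mapsto\xi x$. These vector fields span the tangent space of $Q$ at each point.

\subsection{Types (a) and (b)}
Here $Z$ is the set of all critical points. Put $q=x\cdot x-w^2$. Let $J\subset\C[w,x]$ be the ideal of the $2\times2$ minors of the $2\times(n+1)$ matrix with rows $x$ and $\nabla_x\tilde F$. These minors have degree $d$, and on $Q$ they span the functions $\xi F$.

The only common zero of $J$, $q$ and $w$ is the origin. Indeed, if $x\neq0$, $x\cdot x=0$ and $\nabla F_d(x)$ is proportional to $x$, then $F_d(x)=0$ by Euler's identity, contradicting tameness. Hence $J$ has codimension at least $n$, which is the largest possible codimension for such an ideal of minors. A determinantal ideal of maximal codimension in a polynomial ring has a Cohen-Macaulay quotient \cite[Theorem 18.18]{Eis}. So $\C[w,x]/J$ is Cohen-Macaulay of dimension two, and its system of parameters $q,w$ is a regular sequence. In particular, $w$ is not a zero divisor modulo $(J,q)$.

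Let $K\in\cP_k$ vanish on $Z$, and let $\tilde K$ be its homogenization of degree $k$. The critical points are nondegenerate, so $J$ defines the reduced set $Z$ in $Q$. Thus $w^r\tilde K\in(J,q)$ for some $r$, and therefore $\tilde K\in(J,q)$.

If $k<d$, this gives $K=0$ on $Q$. Part (1) follows, since $d\ge3$ in type (a) and $d\ge5$ in type (b).

If $k=d$, it gives $K=\xi F$ for some $\xi$. At a point $x\in Z$ we then have $d_xK=\mathrm{Hess}_xF(\xi x,\cdot)$. If $dK$ vanishes on $Z$, then $\xi x=0$ for all $x\in Z$. By part (1), $\xi=0$, which proves part (2).

\subsection{Type (c)}
On $\overline Q=\PP^1\times\PP^1$, the equations $\xi F=0$ define curves of bidegree $(d,d)$, all passing through $Z$. They have no common component. Indeed, their common zeros in $Q$ are the finitely many critical points. Also, they do not all contain $D$, because $F_d$ has simple zeros on $D$ and the complex rotations act transitively on $D$.

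A nonzero $K\in\cP_k$ defines a curve of bidegree $(k,k)$, which shares no component with $\{\xi F=0\}$ for generic $\xi$. By B\'ezout's theorem,
\[
2kd\ge\sum_{x\in Z}\operatorname{mult}_xK .
\]
If $k=2$ and $K$ vanishes on $Z$, we get $4d\ge|Z|>d^2$, which is false for $d\ge4$. If $k=d$ and both $K$ and $dK$ vanish on $Z$, we get $2d^2\ge2|Z|$, which is also false. \qed

\begin{thebibliography}{99}

\bibitem{AT} R.~J. Adler and J.~E. Taylor, \emph{Random Fields and Geometry}, Springer, 2007.

\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of Differentiable Maps, Vol. II}, Birkh\"auser, 1988.

\bibitem{BD} H. Bierm\'e and A. Desolneux, \emph{The anisotropy of 2D or 3D Gaussian random fields through their Lipschitz-Killing curvature densities}, Ann. Appl. Probab. 35 (2025), 2031--2079.

\bibitem{CM} V. Cammarota and D. Marinucci, \emph{A quantitative central limit theorem for the Euler-Poincar\'e characteristic of random spherical eigenfunctions}, Ann. Probab. 46 (2018), 3188--3228.

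\bibitem{CCMMV} J. Carr\'on Duque, A. Carones, D. Marinucci, M. Migliaccio and N. Vittorio, \emph{Minkowski functionals in $SO(3)$ for the spin-2 CMB polarisation field}, J. Cosmol. Astropart. Phys. (2024), no.~1, Paper No.~039.

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{GKT} D. Gieseker, H. Kn\"orrer and E. Trubowitz, \emph{The Geometry of Algebraic Fermi Curves}, Academic Press, 1993.

\bibitem{GSZ} A. Gusakova, E. Spodarev and D. Zaporozhets, \emph{Intrinsic volumes of ellipsoids}, arXiv:2206.14002.

\bibitem{LMRS} A. Lerario, D. Marinucci, M. Rossi and M. Stecconi, \emph{Geometry and topology of spin random fields}, Anal. Math. Phys. 15 (2025), Paper No.~48.

\bibitem{MP} D. Marinucci and G. Peccati, \emph{Random Fields on the Sphere}, Cambridge University Press, 2011.

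\bibitem{MTY1} S. Myroshnychenko, K. Tatarko and V. Yaskin, \emph{Unique determination of ellipsoids by their dual volumes and the moment problem}, arXiv:2007.08079.

\bibitem{MTY2} S. Myroshnychenko, K. Tatarko and V. Yaskin, \emph{Unique determination of ellipsoids by their intrinsic volumes}, arXiv:2611.24923.

\bibitem{PT} F. Petrov and A. Tarasov, \emph{Uniqueness of a three-dimensional ellipsoid with given intrinsic volumes}, Arnold Math. J. (2020); arXiv:1905.01728.

\bibitem{PS} F. Pistolato and M. Stecconi, \emph{Expected Lipschitz-Killing curvatures for spin random fields and other non-isotropic fields}, arXiv:2406.04850.

\bibitem{Sab} C. Sabbah, \emph{Hypergeometric periods for a tame polynomial}, Port. Math. 63 (2006), 173--226.

\bibitem{SG} J. Schmalzing and K.~M. G\'orski, \emph{Minkowski functionals used in the morphological analysis of cosmic microwave background anisotropy maps}, Mon. Not. R. Astron. Soc. 297 (1998), 355--365.

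\bibitem{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\bibitem{Voi} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry II}, Cambridge University Press, 2003.

\bibitem{Wei} A. Weinstein, \emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential}, Duke Math. J. 44 (1977), 883--892.

\end{thebibliography}

\end{document}
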